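\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cover}{\textsc{Cover}}

\title{A Short Proof that Small Certificates Give\\ Fast Radius Computation in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dragan, Ducoffe, Habib and Viennot showed that the number of one-to-all distance
queries needed to compute the radius of a graph is, up to logarithmic factors,
the size $\ell$ of a smallest radius certificate. We give a short and
self-contained proof of both directions. The lower bound follows by evaluating
the algorithm's reasoning on a single auxiliary pseudometric. The upper bound
follows from a three-step random process, whose analysis consists of the
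inequality $(1-p)(1+p)\le 1$ and Markov's inequality. It uses $O(\ell\log^2 n)$
queries instead of $O(\ell\log^3 n)$.

The same process recovers their bound for all eccentricities. It also computes
the diameter with $O(\ell\log^3 n)$ queries when a diameter certificate of size
$\ell$ exists, which settles a question that they left open.
\end{abstract}

\section{Introduction}

We revisit the link between certificates and fast computation of the radius.
The \emph{eccentricity} $e(u)$ of a node $u$ in a graph $G$ is its largest
distance to another node. The \emph{radius} $\rad(G)$ and the \emph{diameter}
$\diam(G)$ are the smallest and the largest eccentricity. Both are believed to
need essentially quadratic time in the worst case~\cite{RV13,AWV16}, and yet a
handful of breadth-first searches (BFS) often suffices in
practice~\cite{TK11,BCHKMT15}.

Dragan, Ducoffe, Habib and Viennot~\cite{DDHV} explain this gap through
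\emph{certificates}, which are sets of BFS sources whose distances bound every
eccentricity well enough. They ask whether small certificates and fast
algorithms always come together, and their main theorem says that they do for
the radius. The hard direction is to find a small certificate knowing only that
one exists. For this they call on the covert set-cover algorithm of Sen and
Muralidhara~\cite{SM10}, which carries most of the difficulty. This leads to our
question.
\begin{quote}
\textbf{Question:} Is there a direct and elementary way to find a small
certificate with few BFS traversals?
\end{quote}

\subsection{Our contributions}

Graphs have $n$ nodes and $m$ edges. A \emph{query} from a node returns its
distances to all nodes, and costs one BFS.

\paragraph*{Radius.}
A set $L$ of nodes is a \emph{radius certificate} if each node $u$ has some
$x\in L$ with $d(u,x)\ge\rad(G)$. Our purpose is to prove the main theorem
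of~\cite{DDHV} (Theorem~1 there). We obtain it with $\log^2 n$ in place of
$\log^3 n$.

\begin{theorem}\label{th:radius}
Let $\cal G$ be a class of graphs and let $\ell=\ell(n)$.
\begin{itemize}
\item[(i)] If a one-to-all distance based Monte Carlo algorithm computes the
radius in $\cal G$ with $\ell$ queries, then each $n$-node graph of $\cal G$ has
a radius certificate of size at most $2\ell$.
\item[(ii)] If each $n$-node graph of $\cal G$ has a radius certificate of size
at most $\ell$, then a one-to-all distance based Monte Carlo algorithm finds,
with high probability, the radius and a radius certificate of size
$O(\ell\log n)$ for graphs of $\cal G$. It makes $O(\ell\log^2 n)$ queries and
takes $O(\ell m\log^2 n)$ time.
\end{itemize}
\end{theorem}

The only outside fact used in the proof is Markov's inequality. The next two
theorems are further uses of the lemma behind~(ii), and are not needed for
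Theorem~\ref{th:radius}.

\paragraph*{Diameter.}
A set $U$ is a \emph{diameter certificate} if each node $u$ has some $x\in U$
with $d(u,x)+e(x)\le\diam(G)$. When one of size $\ell$ exists, the algorithm
of~\cite[Theorem~2]{DDHV} takes $O(m\sqrt{\ell n}\log^{3/2}n)$ time, and a bound
like the one for the radius is left open there. We prove such a bound.

\begin{theorem}\label{th:diameter}
Given $\ell$ and a graph that has a diameter certificate of size at most $\ell$,
a Monte Carlo algorithm finds the diameter with high probability, using
$O(\ell\log^3 n)$ queries and $O(\ell m\log^3 n)$ time.
\end{theorem}

This implies the earlier bound, because $n$ queries always suffice and
$\min\{n,\ell\log^3n\}\le\sqrt{\ell n}\log^{3/2}n$.

\paragraph*{All eccentricities.}
A set $L$ is a \emph{tight lower certificate} if each node $u$ has some $x\in L$
with $d(u,x)=e(u)$. A set $U$ is a \emph{tight upper certificate} if each node
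$u$ has some $x\in U$ with $d(u,x)+e(x)=e(u)$. We give a shorter proof
of~\cite[Theorem~4]{DDHV}.

\begin{theorem}\label{th:all}
Let $\ell^*$ be the minimum size of a tight lower certificate of $G$. With high
probability, one can find all eccentricities, the unique minimum tight upper
certificate $U^*$, and a tight lower certificate of size $O(\ell^*\log n)$ in
$O(m\ell^*|U^*|\log^2 n)$ time, without knowing $\ell^*$.
\end{theorem}

\subsection{Related work}

The proof of Theorem~\ref{th:radius}(i) in~\cite{DDHV} unwinds a shortest chain
of triangle inequalities. We reach the same certificate through the classical
Fr\'echet embedding. For~(ii), we keep their binary search over set-cover
instances and replace the algorithm of~\cite{SM10}. That algorithm simulates
greedy set cover in phases, and its analysis needs Chernoff bounds, a control of
the dependencies within a phase, and a charging argument.

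The ingredients of our replacement are known. Doubling the weights of the sets
that contain an uncovered element goes back to Clarkson~\cite{C95} and to
Br\"onnimann and Goodrich~\cite{BG95}. Applied directly, this costs
$O(\ell^2\log^2 n)$ queries per instance~\cite[Section~3]{SM10}. Funke, Proissl
and Storandt~\cite{FPS25} adapt Clarkson's method to the radius, with expected
time $\widetilde O(d^3m)$ in terms of a combinatorial dimension $d$.

Two works are closest to ours. Our process is essentially the unit-cost
\textsc{LearnOrCover} algorithm of Gupta, Kehne and Levin~\cite{GKL21} for
random-order set cover. It was analyzed there with relative entropy, and by
Gupta, Molinaro and Russo~\cite{GMR25} with regret bounds. Our analysis is
instead the product potential that Koufogiannakis and
Young~\cite[Section~2]{KY14} use for fractional packing and covering, following
Grigoriadis and Khachiyan~\cite{GK95}. They multiply weights by $1+\varepsilon$
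on one side and by $1-\varepsilon$ on the other. Our observation is that the
extreme value $\varepsilon=1$ produces an integral cover directly, needs no
estimates, and costs two BFS traversals per round.

\subsection{Structure of the paper}

Part~\ref{part:radius} proves Theorem~\ref{th:radius}: the definitions are in
Section~\ref{sec:prelim}, item~(i) is in Section~\ref{sec:lb}, and item~(ii) is
in Section~\ref{sec:radius}. Part~\ref{part:more} treats the diameter
(Section~\ref{sec:diameter}) and all eccentricities (Section~\ref{sec:all}).

\part{Radius certificates and radius algorithms}\label{part:radius}

\section{Preliminaries and definitions}\label{sec:prelim}

The graph $G=(V,E)$ is connected, undirected and unweighted, with $n\ge2$ nodes
and distance function $d$. A query thus takes $O(m)$ time. For sets $L$ and $U$
of nodes, we write
\[
e_L(u)=\max_{x\in L}d(u,x),\qquad e^U(u)=\min_{x\in U}\bigl(d(u,x)+e(x)\bigr),
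\]
with $e_\emptyset=0$ and $e^\emptyset=\infty$. Then $e_L\le e\le e^U$.

Logarithms are in base two, and we fix $k=\lceil5\log n\rceil$. ``With high
probability'' means with probability $1-O(1/n)$; a larger constant in $k$ gives
any inverse polynomial error. Arithmetic on integers of $O(\log n)$ bits takes
unit time, and so does drawing such an integer uniformly from a range.

We use the model of~\cite{DDHV}. A \emph{one-to-all distance based} algorithm
sees $G$ only through queries. Its only means of bounding a distance that it has
not seen are the triangle inequality and nonnegativity. In particular, an
execution that successfully computes $r=\rad(G)$ derives from the answers, by
these rules, that every eccentricity is at least $r$. (Item~(i) needs such a
convention. In the class of even cycles one could output $n/2$ without any
query, although $V$ is the only radius certificate.)

\section{Lower bound on the number of queries}\label{sec:lb}

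The rules of the model are valid in every pseudometric space. Whatever the
algorithm derives therefore holds for every pseudometric on $V$ that agrees with
the answers. We apply this to one such pseudometric.

\begin{proof}[Proof of Theorem~\ref{th:radius}(i)]
Take a successful execution on $G$. Let $Q$ be its set of queried nodes, and let
$r=\rad(G)\ge1$. Define
\[
\delta(u,v)=\max_{x\in Q}|d(x,u)-d(x,v)|,
\]
where an empty maximum is $0$. This is a pseudometric. For $x\in Q$ we have
$\delta(x,v)=d(x,v)$: the term indexed by $x$ equals $d(x,v)$, and no term is
larger by the triangle inequality. So $\delta$ agrees with the answers, and
every node has eccentricity at least $r$ under $\delta$.

For each $x\in Q$, choose a node $a_x$ furthest from $x$ in $G$. Given a node
$u$, there are $v\in V$ and $x\in Q$ with $|d(x,u)-d(x,v)|\ge r$. If
$d(x,u)\ge d(x,v)$, then $d(u,x)\ge r$. Otherwise,
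\[
d(u,a_x)\ge d(x,a_x)-d(x,u)\ge d(x,v)-d(x,u)\ge r.
\]
Hence $Q\cup\{a_x:x\in Q\}$ is a radius certificate, of size at most $2\ell$.
\end{proof}

\section{Computing the radius when a small certificate exists}\label{sec:radius}

Consider a relation ``$x$ covers $u$'' between nodes. A set covers $u$ if one of
its members does, and a \emph{cover} is a set that covers every node. In all our
relations, one query from a node $z$ and $O(n)$ further time reveal both the
nodes that $z$ covers and the nodes that cover $z$. The example to keep in mind
is $d(u,x)\ge r$. The following procedure keeps a set $W$ of uncovered nodes and
a weight $w(y)$ for each node $y$.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Procedure} $\Cover(\ell)$. Start with $X=\emptyset$, $W=V$, and all
weights equal to $1$.

\smallskip
Perform up to $k\ell$ rounds, stopping early if $W$ is empty or a weight reaches
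$2^k$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Draw $u$ uniformly from $W$. Independently, draw $x$ from $V$ with
probability proportional to $w(x)$.
\item Add $x$ to $X$, and remove from $W$ the nodes that $x$ covers.
\item Double the weight of every node that covers $u$.
\end{enumerate}
Return $X$ if $W$ is empty, and fail otherwise.
\end{minipage}}
\end{center}

A returned set is always a cover, and has size at most $k\ell$. The weights have
$O(\log n)$ bits, so a round costs two queries (from $u$ and from $x$) and $O(m)$
time.

\begin{lemma}\label{lem:cover}
Fix a set $Y$ of at most $\ell$ nodes. The probability that $\Cover(\ell)$ fails
while $Y$ covers every drawn node $u$ is at most $n^{-3}$. In particular, if a
cover of size at most $\ell$ exists, then $\Cover(\ell)$ fails with probability
at most $n^{-3}$.
\end{lemma}

\begin{proof}
Let $Z=\sum_{y\in V}w(y)$. We follow the product $|W|\cdot Z$, which starts at
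$n^2$. Condition on the state at the start of a round, let $p$ be the
probability that $x$ covers $u$, and use primes for the values after the round.
As $u$ is uniform in $W$, Step~2 removes $p|W|$ nodes on average. As $x$ is
drawn according to the weights, Step~3 adds $pZ$ to the total weight on average.
Now $W'$ depends only on $x$, and $Z'$ depends only on $u$. By independence,
\[
\E\bigl[|W'|\cdot Z'\bigr]=(1-p)|W|\cdot(1+p)Z\le|W|\cdot Z.
\]
The number of rounds is bounded, so the final value of $|W|\cdot Z$ has
expectation at most $n^2$.

Suppose that the procedure fails and that $Y$ covers every drawn $u$. If it
stopped early, then some weight is $2^k$. If not, each of the $k\ell$ rounds
doubled a weight in $Y$, so some node of $Y$ has weight at least $2^k$. Since
$W\neq\emptyset$, both cases end with $|W|\cdot Z\ge2^k\ge n^5$. By Markov's
inequality, this has probability at most $n^{-3}$.
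\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:radius}(ii)]
We perform a binary search, starting with $r^-=0$, $r^+=n$ and $L=\emptyset$.
While $r^+-r^->1$, set $r=\lfloor(r^-+r^+)/2\rfloor$ and run $\Cover(\ell)$ for
the relation $d(u,x)\ge r$. If it returns a set $X$, put $r^-=r$ and $L=X$. If
it fails, put $r^+=r$. At the end, output $r^-$ and $L$.

At all times we have $e_L\ge r^-$ on $V$, so the queries made prove that
$\rad(G)\ge r^-$. When $r\le\rad(G)$, every radius certificate is a cover, and
the run fails with probability at most $n^{-3}$ by Lemma~\ref{lem:cover}. There
are at most $\lceil\log n\rceil$ runs. With high probability no run with
$r\le\rad(G)$ fails, and then $\rad(G)<r^+$ throughout. In that case the search
ends with $r^-=\rad(G)$, and $L$ is a radius certificate of size at most
$k\ell$. The algorithm makes at most $2k\ell\lceil\log n\rceil=O(\ell\log^2n)$
queries and spends $O(m)$ time per query.
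\end{proof}

This completes the proof of Theorem~\ref{th:radius}.

\part{Diameter and all eccentricities}\label{part:more}

\section{Computing the diameter when a small certificate exists}\label{sec:diameter}

We would like to use the relation $d(u,x)+e(x)\le D$, but the values $e(x)$ are
unknown. As in~\cite{DDHV}, which adapts a lemma of Ducoffe and
Dragan~\cite{DD21}, we replace $e(x)$ by $e_S(x)$ for a random sample $S$. This
leaves some exceptional nodes, which are further than $e_S(x)$ from a node $x$
of the cover. The algorithm of~\cite{DDHV} queries each of them. Our new step is
to start again with a sample drawn from the exceptional nodes alone. It then
suffices to halve their number each time.

\begin{lemma}\label{lem:sample}
Let $A\subseteq V$ be nonempty, and let $S$ consist of $2k^2\ell$ independent
uniform draws from $A$. With probability at least $1-n^{-4}$, for every $x\in V$
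the set $A_x=\{b\in A:d(x,b)>e_S(x)\}$ has size at most $|A|/(2k\ell)$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/(2k\ell)$. Fix $x$ and sort $A$ by nonincreasing distance
from $x$. Then $A_x$ is a prefix of $A$ that is disjoint from $S$. If
$|A_x|>\varepsilon|A|$, then $S$ misses the first $\lceil\varepsilon|A|\rceil$
nodes. This has probability at most $(1-\varepsilon)^{k/\varepsilon}\le n^{-5}$.
A union bound over $x$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:diameter}]
Start with $A=V$. Perform up to $\lfloor\log n\rfloor+1$ of the following
phases, stopping if $A$ is empty.
\begin{enumerate}
\item Draw $S$ from $A$ as in Lemma~\ref{lem:sample}, and query its nodes to
obtain $e_S$.
\item Do a binary search on $D$, running $\Cover(\ell)$ for the relation
$d(u,x)+e_S(x)\le D$. Start with $D^-=0$, $D^+=2n$, and any single node as the
cover $X$ for $D^+$. A successful run at the midpoint $D$ sets $D^+=D$ and
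replaces $X$. A failed run sets $D^-=D$. Stop when $D^+=D^-+1$, and record
$D^+$.
\item Query the nodes of $X$, and replace $A$ by $\bigcup_{x\in X}A_x$.
\end{enumerate}
Output the largest recorded value. Each phase makes $O(\ell\log^2n)$ queries,
which gives the stated complexity.

Since $e_S\le e$, a diameter certificate is a cover whenever $D\ge\diam(G)$. By
Lemmas~\ref{lem:cover} and~\ref{lem:sample}, with high probability no run with
$D\ge\diam(G)$ fails and every sample satisfies the conclusion of
Lemma~\ref{lem:sample}. Assume that this is the case. Then $D^-<\diam(G)$ in
every phase, so the output is at most $\diam(G)$.

As $|X|\le k\ell$, each phase divides $|A|$ by at least two, so every node $b$
leaves $A$ in some phase. In that phase, $d(x,b)\le e_S(x)$ for all $x\in X$.
For any node $u$, choose $x\in X$ that covers $u$. Then
\[
d(u,b)\le d(u,x)+d(x,b)\le d(u,x)+e_S(x)\le D^+.
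\]
Thus $e(b)$ is at most a recorded value for every $b$, and the output is at
least $\diam(G)$.
\end{proof}

\section{Computing all eccentricities}\label{sec:all}

We grow a set $U$ from the empty set, and call a node $v$ \emph{pending} if
$e(v)<e^U(v)$. The following observation comes from~\cite{DDHV}, and we include
a direct proof.

\begin{lemma}\label{lem:pending}
A pending node $z$ of minimum eccentricity belongs to every tight upper
certificate.
\end{lemma}

\begin{proof}
Such a certificate contains a node $x$ with $d(z,x)+e(x)=e(z)$. If $x\ne z$,
then $e(x)<e(z)$, so $x$ is not pending and $e^U(x)=e(x)$. This gives
$e^U(z)\le d(z,x)+e^U(x)=e(z)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
We first describe a \emph{test} for whether some pending node has eccentricity
less than $r$. Let $x$ cover $u$ when $d(u,x)\ge\min\{r,e^U(u)\}$. The nodes
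that we seek are exactly those covered by no node, and a query from $u$ tells
whether $u$ is one of them. Run $\Cover(\ell)$, where $\ell$ is a guess that is
shared by all tests and starts at $1$. If the run draws a sought node $u$,
return $u$. If it returns a cover, there is no sought node. If neither happens,
double $\ell$ and run it again.

Now run the test with $r=n$. If it finds a node, a binary search on $r$ with
$O(\log n)$ further tests finds a pending node $z$ of minimum eccentricity. Add
$z$ to $U$, update $e^U$ with one query, and repeat. Since $z$ is no longer
pending, the test with $r=n$ eventually returns a cover $L$. At that point no
node is pending, so $e^U=e$ and $U$ is a tight upper certificate. By
Lemma~\ref{lem:pending} it lies in every other one, so it is the unique minimum
one, $U^*$. Moreover $e_L\ge\min\{n,e^U\}=e$, so $L$ is a tight lower
certificate.

It remains to bound $\ell$. A minimum tight lower certificate $Y$ covers every
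node that is not sought. By Lemma~\ref{lem:cover}, a run with $\ell\ge\ell^*$
therefore causes a doubling with probability at most $n^{-3}$. There are
$O(|U^*|\log n)=O(n\log n)$ tests, so with high probability $\ell<2\ell^*$
throughout. Then $|L|=O(\ell^*\log n)$, and each test makes $O(\ell^*\log n)$
queries, including its repeated runs. The total time is
$O(m\ell^*|U^*|\log^2n)$.
\end{proof}

\section{Conclusion}

A small certificate can be found by drawing one uncovered node and one weighted
node per round, because the number of uncovered nodes times the total weight
does not grow on average. This one fact yields the algorithms for the radius,
the diameter and all eccentricities. For the radius, the number of queries is
now within a factor $O(\log^2n)$ of the lower bound. One of these logarithms
comes from the binary search, and we do not know whether it can be avoided.

\end{document}
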